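# Dynamical phase transitions without a threshold in a spinor Bose–Einstein condensate: the exact late-time rate function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quenched many-body system can show two kinds of dynamical phase transitions (DPTs): a qualitative change in the motion of an order parameter (DPT-I), and kinks in the rate function of the survival probability (DPT-II). For the ferromagnetic spin-1 condensate, numerical work has suggested that both set in at the critical quench, which places the system on the classical separatrix. Here we determine the thermodynamic limit of the rate function at all sufficiently late times, for every upward quench of the quadratic Zeeman shift from the broken-axisymmetry ground state. We prove that DPT-II has no threshold. Every noncritical quench, however weak, eventually produces exactly one kink per classical period. We obtain the times, heights and slopes of these kinks, and show that they are generically displaced from the minima of the order parameter. The critical quench is the only one whose rate function is eventually analytic, and we find its exponential decay law, including the prefactor.

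## I. Introduction

Two notions of criticality are commonly used for isolated systems after a sudden quench. A DPT-I separates quenches with qualitatively different motions of an observable [1]. A DPT-II is a nonanalyticity in time of the rate function of the survival probability [2]. They appear together in several long-range models [3], and the relation between them has been widely discussed.

Niu and Wang [4] studied both in the ferromagnetic spin-1 Bose–Einstein condensate (BEC). They identified the critical quench $\delta_c$ that takes the system to the classical separatrix. From finite-size numerics and a phase-space argument, they concluded that DPT-II is absent below $\delta_c$. They also proposed that its critical times converge to the minima of the order parameter as the atom number grows.

The fully connected Ising model points to a different picture. There, "anomalous" kinks after weak quenches were observed numerically [5] and reproduced by an approximate semiclassical theory [6]. The closest analytical work is that of Obuchi, Suzuki and Takahashi [7], who describe kinks as switches between complex trajectories selected by a heuristic rule. For zero final transverse field and Gaussian-approximated weights, they found kinks at half-integer multiples of the period, with heights decaying as $t^{-2}$.

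Related studies use Gaussian approximations to the survival probability [8] or follow its complex-time zeros [9,10], which form a disordered pattern at the critical quench [9]. An exact saddle-point analysis is available for a particle quenched into a harmonic well [11]. To our knowledge, no earlier work establishes the limiting rate function of the spin-1 BEC or treats its critical quench analytically.

In this work, we find that limit at late times, for every quench strength and with the exact ground state as initial state. The main tool is a formula for the resolvent with an exponentially small error, which lets us prove which saddle points dominate. We show that the kinks persist for all quenches except the critical one.

Section II introduces the model and its classical period. Section III states and derives the results, for noncritical quenches in Sec. III A and for the critical quench in Sec. III B. We conclude in Sec. IV. The appendices prove the resolvent formula.

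## II. Spin-1 Bose condensate

In the single-mode approximation and the units of Ref. [4], the Hamiltonian is

$$H(\xi)=-\frac1N\left[a_1^\dagger a_{-1}^\dagger a_0^2+a_0^{\dagger2}a_1a_{-1}+N_0(N_1+N_{-1})\right]+\xi(N_1+N_{-1}).\tag{1}$$

We take $N=2n$ atoms with zero magnetization, and use the basis $|k\rangle$ with $N_1=N_{-1}=k$, $0\le k\le n$. Put $x=k/n$. The matrix of $H$ is tridiagonal, with diagonal entries $N[\xi x-x(1-x)]$ and negative off-diagonal entries $-Nx(1-x)+O(1)$. Its spectrum is therefore simple, and its ground state has positive components.

### Semiclassical limit

In terms of the variables of Ref. [4], let $x=1-n_0$ and $\theta=-2\varphi$. The classical dynamics is

$$\mathcal H_\xi=\xi x-x(1-x)(1+\cos\theta),\qquad \dot\theta=2\partial_x\mathcal H_\xi,\qquad \dot x=-2\partial_\theta\mathcal H_\xi .\tag{2}$$

The order parameter, the transverse magnetization $\mathcal M$, satisfies $\mathcal M^2=2(\xi x-\mathcal H_\xi)$. For $0<\xi<2$ there is a separatrix at zero energy.

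On an orbit of energy $\varepsilon$ we have $\dot x^2=8\xi(x-\varepsilon/\xi)(x-x_-)(x_+-x)$, where

$$x_\pm=\frac{2-\xi\pm\Delta}{4},\qquad \Delta=\sqrt{(2-\xi)^2+8\varepsilon}.$$

The period is a complete elliptic integral [12]. In terms of the arithmetic–geometric mean,

$$T(\varepsilon)=\frac{2\pi}{\mathrm{AGM}(\omega_1,\omega_2)},\qquad
(\omega_1^2,\omega_2^2)=\begin{cases}\big(4-(\xi-\Delta)^2,\ 4-(\xi+\Delta)^2\big),&\varepsilon<0,\\ \big(4\xi\Delta,\ (\xi+\Delta)^2-4\big),&0<\varepsilon<\xi.\end{cases}\tag{3}$$

We need three properties of $T$.

First, $T'$ never vanishes on a periodic orbit. For $\varepsilon>0$ both $\omega_j$ increase with $\Delta$, so $T'<0$. For $\varepsilon<0$,

$$T=\int_0^{2\pi}(4-\xi^2-\Delta^2+2\xi\Delta\cos\phi)^{-1/2}\,d\phi .$$

Differentiating and pairing $\phi$ with $\pi-\phi$ gives $T'>0$.

Second, $1/T$ is concave for $\varepsilon<0$. Indeed, $\omega_1\omega_2=8\sqrt{-\varepsilon(\xi-\varepsilon)}$ is concave and $\omega_1^2+\omega_2^2$ is affine. The arithmetic and geometric means of $\omega_1,\omega_2$ are thus concave, and the AGM is a concave increasing function of them.

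Third, for $\xi<2$ the logarithmic expansion of the elliptic integral gives

$$T(\varepsilon)=\frac{1-\alpha\varepsilon}{\sqrt{\xi(2-\xi)}}\,\ln\frac{4\xi(2-\xi)^2}{\pm\varepsilon}+O(\varepsilon),\qquad \alpha=\frac{2\xi-1}{\xi(2-\xi)^2}.\tag{4}$$

This holds as $\varepsilon\to0$ in complex sectors around the positive and negative real axes, respectively.

## III. Dynamical phase transitions

The system starts in the normalized ground state $\psi$ of $H_i=H(\xi_i)$, with $0<\xi_i<2$. It evolves under $H_f=H(\xi_f)$, where $\xi_f=\xi_i+\delta$ and $\delta>0$. We study

$$G_N(t)=\langle\psi|e^{-iH_ft}|\psi\rangle,\qquad R(t)=-\lim_{N\to\infty}\frac1N\ln|G_N(t)|^2 .\tag{5}$$

The classical initial point is $x_i=(2-\xi_i)/4$, $\theta=0$. Its energy is $\varepsilon_i=-2x_i^2$ before the quench and $\varepsilon_*=x_i(\delta-\delta_c)$ after it, where $\delta_c=1-\xi_i/2$ is the critical quench [4].

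From now on $T$ and $\Delta$ refer to $\xi_f$, and a subscript $*$ denotes evaluation at $\varepsilon_*$. In particular, $\Delta_*=\delta$. We also set $\lambda=\frac12\sqrt{4-\xi_i^2}$.

The energy distribution of $\psi$ is governed by a function $I$, holomorphic near $\varepsilon_*$. It is defined by $I_*=0$ and

$$I'(\varepsilon)=2\int_0^{4(\varepsilon-\varepsilon_*)/\delta}\frac{d\zeta}{\Omega\sqrt{4-\xi_f^2-\Delta^2+2\xi_f\Omega}},\qquad \Omega=\sqrt{\Delta^2+\zeta^2}.\tag{6}$$

Expanding gives

$$I'_*=0,\qquad I''_*=\frac{4}{\lambda\delta^2},\qquad \frac{I'''_*}{I''_*}=-\frac8{\delta^2}-\frac{2\xi_i}{\lambda^2\delta}.\tag{7}$$

Below, $c$ and $C$ are positive constants independent of $N$ and $t$. The limit $N\to\infty$ is always taken at fixed $t$. The appendices prove the following statement.

**Proposition.** *The eigenstates of $H_f$ with $E/N$ outside any fixed neighborhood of $\varepsilon_*$ have total weight $O(e^{-cN})$ in $\psi$. Moreover, in a complex disc $U$ centered at $\varepsilon_*$,*

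$$\langle\psi|(N\varepsilon-H_f)^{-1}|\psi\rangle=\frac{e^{-NI_N(\varepsilon)}}{\Theta(\varepsilon)-1}+h_N(\varepsilon)+O(e^{-cN})\,\frac{1+|\Theta|}{|\Theta-1|}\tag{8}$$

*whenever $N\varepsilon$ is at least $N^{-2}$ away from the spectrum. Here $I_N$ and $h_N$ are holomorphic, $I_N\to I$ uniformly, and $\Theta$ is meromorphic with $\Theta(\bar\varepsilon)=1/\overline{\Theta(\varepsilon)}$.*

*If $\delta\ne\delta_c$, then uniformly in $U$,*

$$\Theta=e^{iNS_N},\qquad S_N\to S,\qquad S'=T,\tag{9}$$

*with $S_N$ holomorphic and real on the real axis.*

*If $\delta=\delta_c$, Eq. (9) holds locally uniformly in two sectors around the positive and negative real axes. In addition, locally uniformly in the open upper half of $U$,*

$$\frac1N\ln|\Theta|\le-\,\mathrm{Im}\,\varepsilon\left(\frac1\lambda\ln\frac1{|\varepsilon|}-C\right)+o(1).\tag{10}$$

We first turn this into a contour integral for $G_N$. Take real $a<\varepsilon_*<b$ and put $J=\min\{I(a),I(b)\}$. Call a term *negligible* if it is $O(e^{-N(J-o(1))})$. When $a$ and $b$ are close enough to $\varepsilon_*$, independently of $t$, terms of order $e^{-cN/2}$ are negligible.

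We may then discard the spectrum outside a fixed interval in $U$ on which $I''>0$. Cut this interval at $a$ and $b$, and surround the three pieces by rectangles of half-height $y<c/(2t)$.

Move each vertical side by $o(1)$ so that it crosses the real axis where $\mathrm{Re}\,\Theta\le0$ and $N\varepsilon$ is at least $N^{-2}$ from the spectrum. This is possible by Eq. (9), since there are only $n+1$ eigenvalues. The ratio $(1+|\Theta|)/|\Theta-1|$ is then bounded on the rectangles, uniformly in $N$.

Now multiply Eq. (8) by $e^{-iNt\varepsilon}$ and integrate. The term $h_N$ gives zero and the error term is negligible. The two outer rectangles are negligible because $y$ can be arbitrarily small. The height of the middle rectangle can afterwards be changed freely within $U$, since $\Theta\neq1$ at any fixed distance from the real axis for large $N$.

Let $\mathcal C_\pm$ be the upper and lower halves of the middle rectangle. Up to negligible terms,

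$$G_N=\frac N{2\pi i}\left[\int_{\mathcal C_-}\frac{\Theta^m}{\Theta-1}+\int_{\mathcal C_+}\frac{\Theta^{m+2}}{\Theta-1}-\int_{\mathcal C_+}(\Theta^m+\Theta^{m+1})\right]e^{-N(I_N+it\varepsilon)}\,d\varepsilon .\tag{11}$$

For $m=0$ this is only a rearrangement. For $\delta\ne\delta_c$ it holds for every integer $m\ge0$, because $(\Theta^m-1)/(\Theta-1)$ is holomorphic.

The power $\Theta^l$ describes $l$ turns around the classical orbit. Its limiting exponent is $F_l=I+it\varepsilon-ilS$, whose saddle points solve

$$t=l\,T(\varepsilon)+iI'(\varepsilon).\tag{12}$$

### A. Noncritical quenches: one kink per period

For large $l$ and $|t-lT_*|\le T_*$, let $\varepsilon_l(t)$ be the solution of Eq. (12) near $\varepsilon_*$, and define

$$R_l(t)=-2\int_{lT_*}^t\mathrm{Im}\,\varepsilon_l(t')\,dt'.\tag{13}$$

**Theorem 1.** *Let $0<\xi_i<2$, $\delta>0$ and $\delta\ne\delta_c$. For every sufficiently large integer $m$, the analytic functions $R_m$ and $R_{m+1}$ cross at exactly one time $t_m$ in $[mT_*,(m+1)T_*]$. At every other time in this interval, the limit (5) exists and*

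$$R(t)=\min\{R_m(t),R_{m+1}(t)\}.$$

*Extended by continuity, $R$ has a kink at $t_m$, with*

$$t_m=\left(m+\tfrac12\right)T_*+\frac\kappa m+O(m^{-2}),\tag{14}$$

$$R(t_m)=\frac{T_*^2}{\lambda\delta^2T_*'^2\,m^2}+O(m^{-3}),\qquad
R'(t_m^+)-R'(t_m^-)=-\frac{8T_*}{\lambda\delta^2T_*'^2\,m^2}+O(m^{-3}),\tag{15}$$

*where*

$$\kappa=\frac{T_*^2}{8T_*'}\left(\frac{T_*''}{T_*'}+\frac8{3\delta^2}+\frac{2\xi_i}{3\lambda^2\delta}\right)-\frac{T_*}4 .\tag{16}$$

*Proof.* We first analyze the branches. With $\mu=1/l$ and $\tau=t/l-T_*$, Eq. (12) reads $T+i\mu I'=T_*+\tau$. Since $T'_*\ne0$, its solution is analytic in $(\tau,\mu)$ near the origin. The solution equals $\varepsilon_*$ at $\tau=0$ and is conjugated by $\mu\to-\mu$.

Let $e(\tau)$ be the real solution at $\mu=0$. To first order in $\mu$, $\mathrm{Im}\,\varepsilon_l=-\mu I'(e)/T'(e)$. Hence $R_l$ is analytic in $(\tau,\mu)$, even in $\mu$, divisible by $\tau^2$, and equal to $2I(e(\tau))$ at $\mu=0$. It follows that

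$$R_l=\frac{I_*''}{T_*'^2}\,\Lambda^2,\qquad \Lambda=\tau\left[1+\chi\tau+O(\tau^2+\mu^2)\right],\qquad \chi=\frac{I_*'''}{6I_*''T_*'}-\frac{T_*''}{2T_*'^2}.\tag{17}$$

On $[mT_*,(m+1)T_*]$, therefore, $R_m$ increases strictly from zero and $R_{m+1}$ decreases strictly to zero. They cross once, where the two values of $\Lambda$ are opposite. Writing $t_m=(m+\frac12)T_*+t'$, this condition gives $t'=O(1/m)$ and then

$$\frac{2t'}m+\frac{T_*(1+\chi T_*)}{2m^2}=O(m^{-3}).$$

Together with Eq. (7), this yields Eqs. (14)–(16). Note also that $R_l=2\,\mathrm{Re}\,F_l(\varepsilon_l)$, since both sides vanish at $t=lT_*$ and have the same time derivative.

It remains to show that these two saddles determine $G_N$. Choose $a$ and $b$ as the energies at which $T$ takes the values $t/(m-\frac12)$ and $t/(m+\frac32)$. They lie on opposite sides of $\varepsilon_*$, at distances of order $1/m$. For $\varepsilon-\varepsilon_*=O(1/m)$ and $|l-m|\le2$,

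$$\frac{\partial\,\mathrm{Re}\,F_l}{\partial\,\mathrm{Im}\,\varepsilon}=l\,T(\mathrm{Re}\,\varepsilon)-t+O(1/m),\qquad F_l''=-ilT_*'\,[1+O(1/m)].\tag{18}$$

Give the rectangle the half-height $1/m$. The first two fractions in Eq. (11) are $O(|\Theta|^{m-1})$ and $O(|\Theta|^{m+2})$. On the rectangle, the derivative in Eq. (18) is below $-T_*/3$ for $l=m-1$ and above $T_*/3$ for $l=m+2$.

Since $\mathrm{Re}\,F_l=I$ on the real axis, the corresponding exponents are at least $J$ on the vertical sides and at least $c/m>J$ on the horizontal sides. Both integrals are negligible.

For $l=m,m+1$, deform $\mathcal C_+$ into the line of slope $\mathrm{sgn}\,T_*'$ through $\varepsilon_l$, joined to the endpoints by vertical segments. By Eq. (18), $\mathrm{Re}\,F_l$ increases along these segments away from the real axis, so they are negligible. Along the line it is strictly convex, with its minimum at $\varepsilon_l$.

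The finite-$N$ exponents are holomorphic and converge uniformly to $F_l$. The saddle-point method therefore gives a contribution of modulus $e^{-N(R_l/2+o(1))}$.

Finally, $R_l=I_*''(t-lT_*)^2/(T_*'m)^2+O(m^{-3})$. The same expression with $l=m-\frac12$ and $l=m+\frac32$ gives the values of $2I$ at the endpoints. Thus $\min\{R_m,R_{m+1}\}<2J$, and for $t\ne t_m$ a single saddle dominates all other terms. ∎

#### Relation to DPT-I

Theorem 1 includes every quench with $0<\delta<\delta_c$. There the classical order parameter stays bounded away from zero, and yet $R$ has infinitely many kinks. Crossing the separatrix is thus not needed for DPT-II, contrary to the conclusion of Ref. [4]. The late kinks arise because the period depends on energy, so that the two tails of the energy distribution return after different numbers of turns.

The minima of $\mathcal M$ occur where $x$ is smallest, which is exactly at $t=(m+\frac12)T_*$. By Eq. (14), the kinks are displaced from them even at $N=\infty$ whenever $\kappa\neq0$.

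Below the critical quench, $T_*'>0$, and concavity of $1/T$ gives $T_*T_*''\ge2T_*'^2$. Hence $\kappa>0$ for all $0<\delta<\delta_c$. Above it, $\kappa$ is analytic in $\delta$, and Eq. (4) shows that it diverges as $\lambda T_*^2/8$ when $\delta\to\delta_c$. It can therefore vanish only at isolated values of $\delta$. The coincidence proposed in Ref. [4] holds as $m\to\infty$, but generically fails at each fixed large $m$.

For $\xi_i=\delta=1$, Eq. (3) gives $T_*=2\pi/\mathrm{AGM}(\sqrt8,\sqrt5)\approx2.490$. This is consistent with the spacings $2.485$ and $2.495$ between the second, third and fourth critical times reported in Ref. [4].

### B. Critical quench: absence of late kinks

**Theorem 2.** *Let $0<\xi_i<2$ and $\delta=\delta_c$. For all sufficiently large $t$, the limit (5) exists and is real analytic. It is given by*

$$R(t)=2\int_t^\infty\mathrm{Im}\,\varepsilon_+(t')\,dt'=64\lambda^3e^{-2\lambda t}\left[1+O(te^{-\lambda t})\right],\tag{19}$$

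*where $\varepsilon_+(t)$ is the solution of Eq. (12) with $l=1$ near $d=4\lambda^2\delta\,e^{-\lambda t}$.*

*Proof.* Here $\varepsilon_*=0$, $\delta=2-\xi_f$ and $\xi_f(2-\xi_f)=\lambda^2$. Also $\alpha>0$, since $\xi_f>1$. Use Eq. (11) with $m=0$, $a=-2d$, $b=2d$ and half-height $d$. Then $J\simeq2I_*''d^2$.

The integral over $\mathcal C_-$ is negligible because $e^{-iNt\varepsilon}$ decays in the lower half-plane. So is the $\Theta^0$ term, after its contour is moved to $\mathcal C_-$. On $\mathcal C_+$, Eqs. (9) and (10) give

$$|\Theta^2e^{-iNt\varepsilon}|\le e^{-N[(t-C)\,\mathrm{Im}\,\varepsilon-o(1)]},$$

so the second integral is negligible too. Only the $\Theta^1$ term remains.

Write $\varepsilon=dz$ with $z=z_1+iz_2$. By Eq. (4), as $t\to\infty$ we have, locally uniformly in the two sectors,

$$F_1'\to\frac i\lambda\ln(\pm z),\qquad \frac{\mathrm{Re}\,F_1}{d}\to-\frac1\lambda\int_0^{z_2}\ln|z_1+iy|\,dy .\tag{20}$$

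There are thus two nondegenerate saddles $\varepsilon_\pm$, at $z=\pm1+o(1)$. Deform the contour to the broken line $z_2=\eta(1-|z_1|)$, $|z_1|\le2$, joined vertically to $z=\pm2$. Here $\eta>0$ is small and fixed.

On the vertical pieces, $\mathrm{Re}\,F_1$ increases away from the real axis. On the broken line inside the sectors, the second limit in Eq. (20) is positive except for nondegenerate minima at $z=\pm1$. The remaining part has $|z|\le C\eta$ and $z_2\ge\eta/2$. There Eq. (10) bounds the exponent below by

$$d\,z_2\left(\lambda^{-1}\ln|z|^{-1}-C\right)-O(d^2),$$

which exceeds $J$ for small $\eta$ and large $t$. After a small shift of the contour through $\varepsilon_\pm$, the saddle-point method leaves two contributions, with rates $R_\pm=2\,\mathrm{Re}\,F_1(\varepsilon_\pm)$.

These rates agree to leading order, so we need the next term to exclude crossings. By Eq. (4), the real solutions of $T(e_\pm)=t$ are

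$$e_\pm=\pm d\,[1\mp\alpha\lambda td+O(d)].$$

Since $F_1'(e_\pm)=I'(e_\pm)=O(d)$ and $|F_1''|$ is of order $1/d$, we have $\varepsilon_\pm=e_\pm+O(d^2)$. Therefore

$$R_\pm=2I(e_\pm)+O(d^3)=I_*''d^2\,[1\mp2\alpha\lambda td+O(d)].$$

For all large $t$ this gives $R_+<R_-<2J$, so $R=R_+$. The function $R_+$ is analytic by the implicit function theorem. Equation (19) follows from $R_+'=-2\,\mathrm{Im}\,\varepsilon_+$ and $I_*''d^2=64\lambda^3e^{-2\lambda t}$. ∎

## IV. Conclusions

We have determined the late-time rate function of the ferromagnetic spin-1 BEC for every quench with $0<\xi_i<2$ and $\delta>0$. It has kinks at arbitrarily late times if and only if $\delta\ne\delta_c$.

The separatrix therefore does not mark the onset of DPT-II, but it can still be read from the rate function. The spacing of the kinks diverges logarithmically as $\delta\to\delta_c$ from either side. At $\delta_c$, the train of kinks with its $t^{-2}$ envelope is replaced by a smooth exponential decay.

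Our theorems do not determine $R$ at early times. They do not locate the first kink, and they do not exclude early kinks at the critical quench. Heuristically, the expansion in Eq. (18) requires $m|T_*'|\gg I_*''$, which for weak quenches means $t\gg\delta^{-2}$. This may explain why no subcritical kinks were seen in the time window of Ref. [4]. Proving such an onset law and treating the antiferromagnetic condensate are natural next steps.

## Appendix A: Polynomial representation and the initial state

Represent $|k\rangle$ by the polynomial $\nu_kv^k(1+v)^{n-k}$, with $\nu_k^2=N!/[4^kk!^2(N-2k)!]$. This is the Bargmann function restricted to $2z_1z_{-1}=v$, $z_0^2=1+v$, and is closely related to the rotor mapping of Ref. [13].

Let $p=v(1+v)$. Then $N_1=p\partial_v-nv$, and the squared total spin is the Legendre operator in $z_0$, namely $\mathbf F^2=4p\partial_v^2+(6v+4)\partial_v$. Equation (1) equals $1-\mathbf F^2/(2N)+2\xi_NN_1$, with $\xi_N=\xi-1/(2N)$. Hence

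$$Lf\equiv n(N\varepsilon-H)f=\rho^{-1}(p\rho f')'+[2n^2(\xi_Nv+\varepsilon)-n]f,\qquad \rho=\frac{e^{-N\xi_Nv}}{\sqrt{1+v}}.\tag{A1}$$

We write $\rho_i$ and $\rho_f$ for the weights at $\xi_i$ and $\xi_f$. As in Ref. [14], we use $s=f'/(nf)$ to turn $Lf=0$ into a Riccati equation,

$$(s-\xi)^2=Q_\xi(v,\varepsilon)-\frac{\mathcal Ds}{n},\tag{A2}$$

$$Q_\xi=\xi^2-\frac{2(\xi v+\varepsilon)}p,\qquad \mathcal Ds=s'+\frac s2+\frac{(2+3v)s-2-v}{2p}.$$

The Cauchy–Schwarz inequality and the trinomial theorem give

$$|f(v)|\le\|f\|\,K(v)^n,\qquad K=|v|+|1+v|.\tag{A3}$$

We identify $v$ with a phase-space point through $v/(1+v)=xe^{i\theta}/(1-x)$. The initial point is $v_*=(2-\xi_i)/(2\xi_i)$. Direct substitution shows that $s_{cl}=2\partial_v\ln K=(1-2x)(1+\cos\theta)-i\sin\theta$ satisfies

$$(s_{cl}-\xi)^2=Q_\xi\big(v,\mathcal H_\xi(v)\big),\qquad \dot v=2ip\,(\xi-s_{cl}).\tag{A4}$$

**Lemma.** *Fix $v_0\ne0,-1$ and $a>0$. Normalized eigenvectors with $|E/N-\mathcal H_\xi(v_0)|\ge a$ obey $|f|\le e^{-cN}K^n$ in a fixed neighborhood of $v_0$, for large $N$.*

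*Proof.* Maximize $n^{-1}\ln|f|-\ln K-|v-v_0|^2$ over $|v-v_0|\le r$. At an interior maximum, $s=s_{cl}+O(r)$. The Hessian of the harmonic function $n^{-1}\ln|f|$ has eigenvalues $\pm|s'|$ and is bounded above there, so $|s'|\le C$.

Equations (A2) and (A4) then give $|E/N-\mathcal H_\xi(v_0)|\le C(r+1/n)$, which is false for small $r$. The maximum is therefore on the boundary, where it is at most $-r^2$ by Eq. (A3). This proves the claim for $|v-v_0|\le r/2$. ∎

**Ground state.** The matrix entries in Sec. II give $H_i\ge N[\varepsilon_i+2(x-x_i)^2]-C$. A trial vector that is constant on about $\sqrt N$ consecutive sites near $nx_i$ has energy $N\varepsilon_i+O(\sqrt N)$. Thus the ground-state energy per atom tends to $\varepsilon_i$, and some component with $k/n\to x_i$ satisfies $\psi_k\ge1/N$.

All zeros $v_j$ of $\psi(v)$ are real, by Stieltjes' argument. At a nonreal zero, Eq. (A1) gives

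$$\sum_{l\ne j}\frac2{v_j-v_l}+\frac1{v_j}+\frac1{2(1+v_j)}=N\xi_N .$$

For a zero with the largest positive imaginary part, the left side would have a negative imaginary part. Positivity of the $\psi_k$ then places all zeros in $(-1,0)$.

The functions $\psi'/(n\psi)$ consequently form a normal family off $[-1,0]$ and vanish at infinity. Equation (A2) identifies their locally uniform limit:

$$\frac{\psi'}{n\psi}\to s_i=\xi_i\left(1-\frac{v-v_*}{\sqrt p}\right).\tag{A5}$$

We also have

$$\psi(v_*)=K(v_*)^ne^{o(N)},\qquad |\psi|\le e^{-cN}K^n\ \text{ on compact subsets of }\{\mathrm{Re}\,v>-\tfrac12\}\setminus\{v_*\}.\tag{A6}$$

The first statement follows from Eq. (A3) and Stirling's formula applied to the component $\psi_k$ found above. For $v\ne0$, the second is the Lemma.

Near $v=0$, use $|\psi(v)|\le\psi(r)$ for $|v|\le r$, together with

$$\frac1n\ln\psi(r)\to\ln K(r)-\int_r^{v_*}(s_i-s_{cl})\,dv .$$

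The integrand is positive near $0$, and by Eq. (A4) it cannot vanish on $(0,v_*)$. The limit is therefore negative for small $r$.

**Overlaps.** The operator $H_i$ is symmetric on polynomials for the weight $\rho_i$ on $(0,\infty)$. Hence $f\mapsto\int_0^\infty\psi f\rho_i\,dv$ is a left eigenvector for the simple lowest eigenvalue. It must equal $Z\langle\psi|f\rangle$, with $Z=\int_0^\infty\psi^2\rho_i\,dv$.

The function $(1+2v)e^{-\xi_iv}$ has its unique maximum at $v_*$. Equations (A3), (A5) and (A6) thus give $Z=K(v_*)^N\rho_i(v_*)e^{o(N)}$ and, for each small fixed $r$,

$$\langle\psi|f\rangle=\frac1Z\int_{v_*-r}^{v_*+r}\psi f\rho_i\,dv+O(e^{-cN})\|f\|.\tag{A7}$$

Applying the Lemma at $v_0=v_*$ to the eigenvectors of $H_f$ now proves the first statement of the Proposition.

## Appendix B: The resolvent formula

We transport the resolvent around the classical orbit, in the spirit of the monodromy method [15]. The orbit $\Gamma$ of energy $\varepsilon_*$ has $x\le x_i<1/2$, so it lies in $\mathrm{Re}\,v>-1/2$. It is symmetric under conjugation and passes vertically through $v_*$.

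Let $\Gamma_\pm$ be its upper and lower arms, starting at $v_*$. For $\delta\ne\delta_c$ they end at a common real point $v_1\ne0$. For $\delta=\delta_c$ they run into $0$, and we stop them at points $v_1,\bar v_1$ of small modulus $r_1$, fixed in Appendix C.

**An exponentially accurate solution.** By Eq. (A4), $\xi_f-s_{cl}\neq0$ on the arms. It extends to a holomorphic branch $q=\sqrt{Q_{\xi_f}}$ for $v$ near the arms and $\varepsilon$ near $\varepsilon_*$. Put $s_f=\xi_f-q$.

Starting from $s^{(0)}=\xi_f+q$, iterate

$$s^{(j+1)}=\xi_f+\sqrt{Q_{\xi_f}-n^{-1}\mathcal Ds^{(j)}}.$$

Following Neishtadt's method [16], shrink the $v$-neighborhood by $A/n$ at each step, with $A$ a large constant. The first correction is $O(1/n)$. By Cauchy's estimate, each later correction is at most $C(1/A+1/n)\le1/2$ times the preceding one. The term $n^{-1}\mathcal Ds^{(j)}$ stays $O(1/n)$, so the square root remains defined.

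After a number of steps proportional to $n$, we obtain a holomorphic $\tilde s=\xi_f+q+O(1/N)$ that solves Eq. (A2) up to $O(e^{-cN})$ on a fixed neighborhood. The construction commutes with conjugation.

Define $u$ along each arm by $u'=n\tilde su$, with $u\rho_fK^n=1$ at $v_*$. Then $Lu=O(e^{-cN})u$, and $u\rho_f$ has logarithmic derivative $-ns_f+O(1)$. At $\varepsilon=\varepsilon_*$ we have $\mathrm{Re}(s_f\,dv)=d\ln K$ along $\Gamma$. Therefore

$$\ln\big(|u\rho_f|K^n\big)=O\big(1+N|\varepsilon-\varepsilon_*|\big)\tag{B1}$$

on the arms, with an extra $O(Nr)$ within distance $2r$ of $v_*$. We choose $r$ small, and then $U$ small, so that these factors leave the errors below exponentially small.

**Transport.** Let $\phi=(N\varepsilon-H_f)^{-1}\psi$, so that $L\phi=n\psi$ and $\|\phi\|\le N^2$. By Eqs. (A3) and (B1), the Wronskian $B=p\rho_f(u\phi'-u'\phi)$ obeys

$$B'=n\rho_fu\psi+O(e^{-cN}).\tag{B2}$$

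Its values at the ends of the arms are

$$B_\pm=B(v_*)+\gamma_\pm+O(e^{-cN}),\qquad \gamma_\pm=n\int_{\Gamma_\pm}\rho_fu\psi\,dv .$$

For $\delta\ne\delta_c$, the polynomial $\phi$ is single valued, so $B_-=\Theta B_+$ with $\Theta=\exp(-n\oint_\Gamma\tilde s\,dv)$, taken counterclockwise. Thus $S_N=\frac i2\oint\tilde s\,dv$, which is real for real $\varepsilon$. Deforming $\Gamma$ to the orbit of energy $\varepsilon$ and using Eq. (A4) gives $S'=\oint dv/(2ipq)=T$. This proves Eq. (9).

For $\delta=\delta_c$, Appendix C gives $B_-=\Theta B_+$ up to $O(e^{-cN})(1+|\Theta|)$. In both cases, with $\gamma=\gamma_+-\gamma_-$,

$$B(v_*)=-\frac{\gamma}{\Theta-1}-\gamma_++O(e^{-cN})\frac{1+|\Theta|}{|\Theta-1|}.\tag{B3}$$

**The overlap with $\psi$.** Set $Y(v)=\int_{v_*-2r}^v\psi\rho_iu\,dv'$. The logarithmic derivative of this integrand is close to $2n\delta>0$, so the upper endpoint dominates. For complex $|v-v_*|\le r$,

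$$Y=\frac{\psi\rho_iu}{n(s_i-2\xi_i+\xi_f+q)}\,[1+o(1)].$$

Integrate Eq. (A7) by parts, using $(\phi/u)'=B/(p\rho_fu^2)$. The boundary terms are $O(|\psi\rho_i\phi|/Z)$ at $v_*\pm r$ and are exponentially small. With Eq. (B2), we find

$$\langle\psi|\phi\rangle=-\beta B(v_*)+(\text{holomorphic in }\varepsilon)+O(e^{-cN}),\qquad \beta=\frac1Z\int_{v_*-r}^{v_*+r}\frac{Y\,dv}{p\rho_fu^2}.\tag{B4}$$

**The exponent.** The integrands of $\beta$ and $\gamma$ have logarithmic derivatives asymptotic to $n(s_i+s_f-2\xi_i)$ and $n(s_i-s_f)$. At $(v_*,\varepsilon_*)$,

$$s_i=s_f=\xi_i,\qquad s_i'=-\lambda/p,\qquad s_f'=-1/p .$$

Both integrals thus have a saddle at $v_*$, with second derivatives $-(1+\lambda)/p$ and $(1-\lambda)/p$. Since $\lambda<1$, these are nondegenerate maxima along the horizontal and vertical contours, respectively. The rest of $\Gamma_\pm$ is exponentially suppressed by Eq. (A6).

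For small $U$ the saddles persist as $v_\beta(\varepsilon)$ and $v_\gamma(\varepsilon)$. The saddle-point method gives $|\beta|\le e^{CN|\varepsilon-\varepsilon_*|+o(N)}$ and $\beta\gamma=e^{-NI_N}$. Here $I_N\to I$ uniformly, with

$$-2I=\int_{v_*}^{v_\beta}(s_i+s_f-2\xi_i)\,dv+\int_{v_*}^{v_\gamma}(s_i-s_f)\,dv,\qquad I'=\frac12\int_{v_\beta}^{v_\gamma}\frac{dv}{pq}.\tag{B5}$$

Equations (B3) and (B4) now give Eq. (8).

To identify $I$ with Eq. (6), put

$$X=ps_f-v,\qquad \Omega=4X-2+\xi_f,\qquad \zeta=2\sqrt p\,(2-p's_f).$$

Near $v_*$, $\zeta$ is an increasing coordinate. The equation for $s_f$ is $\varepsilon=\xi_fX-ps_f^2/2$, and its derivative is $qX'=s_f(2-p's_f)/2$. These imply

$$\zeta^2=\Omega^2-\Delta^2,\qquad 4ps_f^2=4-\xi_f^2-\Delta^2+2\xi_f\Omega,\qquad \frac{dv}{pq}=\frac{d\zeta}{\Omega\sqrt p\,s_f}.$$

At both saddles $(s_f-\xi_i)^2=(s_i-\xi_i)^2$, so also $\varepsilon_i=\xi_iX-ps_f^2/2$. Hence $X=(\varepsilon-\varepsilon_i)/\delta$ and $\zeta=\pm4(\varepsilon-\varepsilon_*)/\delta$.

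To first order, $v_{\gamma,\beta}-v_*=(\varepsilon-\varepsilon_*)/[\delta(1\mp\lambda)]$. The plus sign of $\zeta$ therefore belongs to $v_\gamma$ and the minus sign to $v_\beta$. Equation (B5) becomes Eq. (6).

## Appendix C: Passage through the unstable point

Let $\delta=\delta_c$. The upper arm enters $v=0$ at the angle $\theta_0\in(0,\pi/2)$ given by $\cos\theta_0=\xi_f-1$, and $q\to i\lambda$ along it. Let $f_0$ be the solution of $Lf_0=0$ that is regular at $0$, with $f_0(0)=1$. It is entire in $\varepsilon$.

**Matching.** For $|v|,|\varepsilon|\le2r_1$, the equation $Lf=n\psi$ has the form

$$(vf')'=O(N)\,vf'+O(N^2r_1)\,f+O(N)\,\psi .$$

Compare it along rays with the modified Bessel function $\mathrm I_0(CN\sqrt{r_1|v|})$. This gives $|f_0|\le e^{CNr_1}$ and $|\phi-\phi(0)f_0|\le e^{CNr_1}\sup|\psi|$, with $C$ independent of $r_1$.

By Eq. (A6), we can fix $r_1$ so small that $\phi-\phi(0)f_0$ and its derivative are exponentially small at $v_1$ and $\bar v_1$. Then

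$$B_\pm=\phi(0)W_\pm+O(e^{-cN}),$$

where $W_\pm$ are the values of $p\rho_f(uf_0'-u'f_0)$ at these points. They are holomorphic in $U$, are bounded by $e^{CN}$, and satisfy $W_-(\varepsilon)=\overline{W_+(\bar\varepsilon)}$. Setting $\Theta=W_-/W_+$ gives the relation used in Eq. (B3).

**Asymptotics of $W_+$.** The function $y=\sqrt{p\rho_f}\,f_0$ satisfies

$$y''=\left[n^2Q_N-\frac1{4v^2}\right]y,\qquad Q_N=Q_{\xi_f}+O\!\left(\frac1{Nv}\right).$$

We use the uniform approximation at a simple pole [17]. Let $\Xi=\int_0^v\sqrt{Q_N}\,dv'$, taken along a path on which $Q_N\ne0$ and $\mathrm{Re}\,\Xi$ increases. At the end of the path, the solution behaving as $v^{1/2}$ is a multiple of $\Xi^{1/2}Q_N^{-1/4}\mathrm I_0(n\Xi)[1+O(1/n)]$. The error is uniform over compact parameter sets satisfying these conditions.

Let $\Sigma$ be the sector $-\theta_0/2<\arg\varepsilon<\pi+\theta_0/2$ in $U\setminus\{0\}$. On the segment from $0$ to $v_1$,

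$$v^2Q_{\xi_f}=-\lambda^2v^2[1+O(r_1)]-2\varepsilon v\,[1+O(r_1)].$$

The two terms have arguments close to $2\theta_0-\pi$ and $\arg\varepsilon+\theta_0-\pi$. For $\varepsilon\in\Sigma$, these lie in $(-\pi,\pi)$ and differ by less than $\pi$. The sum therefore avoids $(-\infty,0]$, and $\mathrm{Re}(-vq)$ keeps the positive sign it has at $v_1$.

The approximation thus applies with the branch $-q$. It gives $f_0'/(nf_0)\to s_f$ near $v_1$, and so $W_+=-2npq\rho_fuf_0[1+o(1)]$. Locally uniformly in $\Sigma$,

$$\frac1N\ln W_+\to w=\frac12\int_0^{v_*}s_f\,dv-\frac12\ln K(v_*),\qquad w'=\frac12\int_0^{v_*}\frac{dv}{pq},\tag{C1}$$

where the path follows the segment and the upper arm.

For real $\varepsilon\ne0$, both zeros of $Q_{\xi_f}$ are real. The path can therefore be deformed into the upper half of the orbit of energy $\varepsilon$, plus two short real segments. On the segment near $v_*$, $Q_{\xi_f}$ is close to $\delta^2$. On the segment near $0$, it is positive at both ends and has at most one simple zero, so it is positive throughout.

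Both segments thus contribute real amounts, and Eq. (A4) gives $-2\,\mathrm{Im}\,w'=T$. This proves Eq. (9) in the two sectors that form $\Sigma\cap\{\bar\varepsilon:\varepsilon\in\Sigma\}$.

**The bound (10).** Near $v=0$ we have $q=i\lambda\sqrt{1+2\varepsilon/(\lambda^2v)}\,[1+O(v)]$. Hence $w'=(2i\lambda)^{-1}\ln|\varepsilon|^{-1}+O(1)$ in $\Sigma$. For some constant $w_0$, therefore,

$$\mathrm{Re}\,w=w_0+\frac{\mathrm{Im}\,\varepsilon}{2\lambda}\ln\frac1{|\varepsilon|}+O(|\varepsilon|).\tag{C2}$$

In the lower sector $-\pi+\theta_0/4\le\arg\varepsilon\le-\theta_0/4$, the functions $N^{-1}\ln|W_+|$ are subharmonic and uniformly bounded above. For large $C$, the harmonic function

$$w_0+\frac{\mathrm{Re}(i\varepsilon\ln\varepsilon)}{2\lambda}-C\,\mathrm{Im}\,\varepsilon$$

dominates their limit on the two bounding rays and their uniform bound on the outer arc. Integration against harmonic measure shows that it dominates their upper limit inside the sector, locally uniformly. The right side of Eq. (C2) is therefore an upper bound there.

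Since $|\Theta(\varepsilon)|=|W_+(\bar\varepsilon)|/|W_+(\varepsilon)|$, Eq. (10) follows for $\theta_0/3\le\arg\varepsilon\le\pi-\theta_0/3$. Closer to the real axis, it follows from Eqs. (9) and (4). This completes the proof of the Proposition.
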